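\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ave}{\operatorname{ave}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{center}
\begin{huge}The Goemans--Linial Conjecture Fails on Abelian Groups\end{huge}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

A metric $d$ is said to be of {\sl negative type\/} if
$\sum_{i,j}c_ic_j\,d(x_i,x_j)\le 0$ whenever $\sum_i c_i=0$. By a theorem of Schoenberg \cite{S}, this means that $\sqrt d$ embeds isometrically into a Hilbert space. We write $c_1(d)$ for the least $D$ such that some map $f$ into $L_1$ satisfies
$$d(x,y)\le \|f(x)-f(y)\|_1\le D\,d(x,y)\qquad\text{for all }x,y.$$

The Goemans--Linial conjecture \cite{G,L} asserted that $c_1(d)$ is bounded by a universal constant for all metrics of negative type. It was disproved by Khot and Vishnoi \cite{KV}. Lee and Naor \cite{LN}, using a theorem of Cheeger and Kleiner \cite{CK}, found a counterexample which is an invariant metric on the Heisenberg group; see \cite{NY} for sharp bounds in this direction. Austin, Naor and Valette \cite{ANV} asked whether the conjecture nevertheless holds for translation invariant metrics on finite {\sl abelian\/} groups. They proved that $c_1(d)\le C\log m$ for every such metric of negative type, where $m$ is the exponent of the group. To our knowledge, no lower bound tending to infinity has been obtained.

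We answer their question in the negative, even for cyclic groups.

\begin{thm}
There is a constant $c>0$ such that the following hold for all sufficiently large $m$.
\begin{enumerate}
\item[(a)] For a suitable $M$, the group $\Z_m^M$ has a translation invariant metric $d$ of negative type with
$$c_1(d)\ge c\sqrt{\frac{\log m}{\log\log m}}.$$
\item[(b)] Every finite abelian group of exponent $m$ has a translation invariant metric $d$ of negative type with
$$c_1(d)\ge c\,\frac{\log\log m}{\log\log\log m}.$$
\end{enumerate}
\end{thm}

Together with \cite{ANV}, this shows that the conjecture holds for the invariant metrics on a family of finite abelian groups if and only if the exponents of the groups are bounded. By the usual duality \cite{LLR}, it also shows that the Goemans--Linial relaxation of Sparsest Cut has an unbounded integrality gap on instances whose capacities and demands are both circulant. (As $d$ is invariant, the dual weights may be averaged over the group.) We do not treat uniform demands, and we do not close the gap between (a) and the upper bound $C\log m$.

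Following Johnson and Randrianarivony \cite{JR}, who built on \cite{AMM}, we average a hypothetical embedding over translations. Both proofs average again over an increasing sequence of compact groups, and apply a rigidity statement to the result. In \cite{JR} the compact groups consist of signed permutations. Here they are subtori, and the rigidity statement is inequality (\ref{rigid}) below. Our metric resembles a different $L_1$-seminorm at each scale. We shall see that negative type can be arranged as soon as these seminorms decrease when the scale grows, whereas an embedding into $L_1$ makes the corresponding random functionals form a martingale.

Several ingredients are borrowed. That comparison of one-dimensional projections is weaker than martingale comparison is known in probability (see \cite{EH}). The characters in Step 1 are those of the dual BCH code \cite{MS}. The smoothing in Step 4 follows the proof of Bourgain's discretization theorem (see \cite{GNS}). We also use Schoenberg's results that $|t|^p$ is negative definite for $0<p\le2$, and that $e^{-\psi}$ is positive definite when $\psi$ is negative definite (\cite{S}, \cite[Chapter 8]{BL}). The argument is divided into Steps 0 to 4.

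\bigskip

\begin{center}STEP 0: REDUCING TO A STATEMENT ABOUT TORI\end{center}

Fix an integer $K\ge2$. Let $q$ be the least power of $2$ with $q\ge100K^2$, and put
$$n=q^{2K},\qquad M=(q^2-1)^K,\qquad B=n^{3K+10},\qquad T=\R^M/B\Z^M.$$
Note that $M\le n$, that $n\ge10^4K^4$, and that $\log n=O(K\log K)$. We identify functions on $T$ with periodic functions on $\R^M$. Steps 1 to 4 will prove the following.

\begin{claim}
There are continuous even functions $\rho,g:T\to[0,\infty)$, vanishing at $0$, with these properties.
\begin{enumerate}
\item[(i)] $\rho(x+x')\le\rho(x)+\rho(x')$ and $\rho(x)\le n\|x\|_\infty$.
\item[(ii)] $g$ is negative definite and $|g-\rho|\le\frac13$.
\item[(iii)] If a Borel map $h:T\to\ell_1^N$ satisfies
$$\rho(u-v)-3\le\|h(u)-h(v)\|_1\le D\,(\rho(u-v)+4)\qquad(u,v\in T),$$
then $D\ge K/6000$.
\end{enumerate}
\end{claim}

Let us deduce the theorem. Suppose that $G$ is a finite abelian group and $\pi:G\to T$ is a homomorphism. Call $\pi$ {\sl dense\/} if for every $u\in T$ there is $a(u)\in G$ with $\rho(u-\pi a(u))\le1$. Define
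$$d(a,b)=g(\pi(a-b))+\mathbf 1_{\{a\ne b\}}.$$
Both summands are invariant negative definite kernels. For distinct $a,b,c\in G$, properties (i) and (ii) give
$$d(a,c)\le\rho(\pi(a-b))+\rho(\pi(b-c))+\tfrac43\le d(a,b)+d(b,c).$$
So $d$ is an invariant metric of negative type.

Assume that $\pi$ is dense, and let $f$ embed $(G,d)$ into $L_1$ with constant $D$. Since $G$ is finite, we may take the range of $f$ in some $\ell_1^N$. Choose $u\mapsto a(u)$ to be Borel. Then $h(u)=f(a(u))$ satisfies the inequalities in (iii), and hence
$$c_1(d)\ge K/6000.$$

It remains to find dense homomorphisms. Put $Q=2nB$. If $m\ge Q$, then by (i) the map $a\mapsto Ba/m$ from $\Z_m^M$ to $T$ is dense. As $\log Q=O(K^2\log K)$, taking the largest admissible $K$ proves (a).

Suppose now that $m\ge Q^M$, and define $\pi:\Z_m\to T$ by
$$\pi(a)=\frac{Ba}{m}\,(1,Q,\dots,Q^{M-1}).$$
Given $u=B(u_1,\dots,u_M)$ with $0\le u_i<1$, let $\theta=\sum_i\lfloor Qu_i\rfloor Q^{-i}$. Modulo $1$, the number $Q^{i-1}\theta$ is within $1/Q$ of $u_i$. Choose $a$ with $|a/m-\theta|\le Q^{-M}$. Each coordinate of $\pi(a)$ is then within $2B/Q=1/n$ of that of $u$, so $\pi$ is dense. Every finite abelian group of exponent $m$ maps onto $\Z_m$, and $\log\log Q^M=O(K\log K)$. This proves (b).

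\bigskip

\begin{center}STEP 1\end{center}

We construct two seminorms on a finite dimensional space, one dominating the other, and prove the rigidity inequality.

Let $\F$ be the field with $q$ elements and $\Tr:\F\to\F_2$ its trace. Let $I=\F\times\F$, and let $J$ be the set of nontrivial characters of the additive group $I$. All of them take the values $\pm1$. For $a\in\F$ put
$$\chi_a(u,v)=(-1)^{\Tr(au+a^3v)},$$
and let $J_0=\{\chi_a:a\ne0\}\subset J$. Fix a character $\chi_*\in J\setminus J_0$. We need two standard facts.

\begin{itemize}
\item For every nonzero $(u,v)\in I$ we have $|\sum_{a\in\F}\chi_a(u,v)|\le2\sqrt q$.

If $v=0$ the sum vanishes. Otherwise, since $\Tr z=\Tr z^2$, its square is
$$\sum_{b\in\F}\chi_b(u,v)\sum_{a\in\F}(-1)^{\Tr(a^2(vb+v^2b^4))}.$$
The inner sum vanishes except for at most four values of $b$.

\item If $\varphi\ne0$ lies in the span of $J_0$, then each of the sets $\{\varphi>0\}$ and $\{\varphi<0\}$ has density at least $\frac1{12}$ in $I$.

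Indeed, $\chi_a\chi_b\chi_c\chi_e$ is trivial only if $e=a+b+c$ and
$$0=a^3+b^3+c^3+e^3=(a+b)(b+c)(c+a),$$
that is, only if the four indices are equal in pairs. With norms taken for the uniform probability on $I$, it follows that $\|\varphi\|_4^4\le3\|\varphi\|_2^4$. H\"older's inequality then gives $\|\varphi\|_1\ge\|\varphi\|_2/\sqrt3$. Since $\varphi$ has mean zero, $\|\varphi^{\pm}\|_1=\frac12\|\varphi\|_1$, and the Cauchy--Schwarz inequality finishes the proof.
\end{itemize}

Let $E=\R^J$, with its usual inner product. For $i\in I$ let $t_i=(\chi(i))_{\chi\in J}\in E$, and let $y\in E$ be the unit vector of the coordinate $\chi_*$. Define $R:E\to\R^I$ and $S:E\to\R^{J_0}$ by
$$(Rx)_i=\frac{\langle x,t_i\rangle}{2q^2},\qquad (Sx)_\chi=\frac{x_\chi}{q+2\sqrt q}.$$
From now on, $\ell_p$ norms of vectors refer to counting measure. For $i\ne i'$ we have
\begin{equation}\label{values}
\|R(t_i-t_{i'})\|_1=1,\qquad\|Ry\|_1=\tfrac12,\qquad1-\frac3{\sqrt q}\le\|St_i\|_1\le1.
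\end{equation}
The operator $R$ maps $E$ bijectively onto the vectors of sum zero, and it sends $t_i-t_{i'}$ to $\frac12(e_i-e_{i'})$. So the unit ball of the norm $\|Rx\|_1$ is the convex hull of the vectors $t_i-t_{i'}$. By the first fact,
$$\|S(t_i-t_{i'})\|_1=\frac1{q+2\sqrt q}\sum_{a\in\F}\bigl(1-\chi_a(i+i')\bigr)\le1.$$
Consequently
\begin{equation}\label{dom}
\|Sx\|_1\le\|Rx\|_1\qquad(x\in E).
\end{equation}

Let $\mathbf t=t_i$, where $i\in I$ is uniformly distributed. Let $\mathbf s=t_i-t_{i'}$, where $(i,i')$ is a uniformly distributed pair of distinct points. We claim that if $\xi$ is a bounded random vector in $E$, independent of $\mathbf t$ and $\mathbf s$, whose mean $\xi_0=\E\xi$ is supported on $J_0$, then
\begin{equation}\label{rigid}
\E|\langle\xi_0,\mathbf t\rangle|+\tfrac1{24}\,\E|\langle\xi,y\rangle|\le\E|\langle\xi,\mathbf s\rangle|.
\end{equation}

To see this, put $\varphi(i)=\langle\xi,t_i\rangle$ and $\varphi_0=\E\varphi$. Write $\ave$ for uniform averages over $I$. Then $\ave\varphi=0$ and $\langle\xi,y\rangle=\ave(\varphi\chi_*)$. The right side of (\ref{rigid}) is at least
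$$\Gamma=\E\ave_{i,i'}|\varphi(i)-\varphi(i')|.$$
If $\varphi_0=0$, then (\ref{rigid}) follows from $\E\ave|\varphi|\le\Gamma$.

Otherwise let $C=\{\varphi_0>0\}$. Its density $\alpha$ lies in $[\frac1{12},\frac{11}{12}]$ by the second fact. Decompose
$$\varphi=\lambda\,(\mathbf 1_C-\alpha)+\psi,$$
where $\lambda$ is a scalar and $\psi$ has mean zero both on $C$ and on its complement. Both $\lambda$ and $\psi$ depend linearly on $\varphi$. Put
$$\lambda_0=\E\lambda,\qquad W=\E\ave|\psi|,\qquad\gamma=2\alpha(1-\alpha).$$
Then $\ave|\varphi_0|=2\ave(\varphi_0\mathbf 1_C)=\gamma\lambda_0$, and in particular $\lambda_0>0$.

By Jensen's inequality, the pairs $i,i'$ separated by $C$ contribute at least $\gamma\,\E|\lambda|$ to $\Gamma$. The other pairs contribute at least $\min(\alpha,1-\alpha)\,W$. Therefore
$$\Gamma-\ave|\varphi_0|\ge\gamma\,(\E|\lambda|-\lambda_0)+\tfrac1{12}W.$$
On the other hand, let $\kappa=|\ave((\mathbf 1_C-\alpha)\chi_*)|$, so that $\kappa\le\gamma$. Since $\ave(\varphi_0\chi_*)=0$, we have $\kappa\lambda_0\le W$. Hence
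$$\E|\ave(\varphi\chi_*)|\le\kappa\,\E|\lambda|+W\le\gamma\,(\E|\lambda|-\lambda_0)+2W.$$
The last two displays prove (\ref{rigid}).

\bigskip

\begin{center}STEP 2\end{center}

Taking tensor products, we turn the pair of Step 1 into a decreasing chain of seminorms. Identify $\R^M$ with $E^{\otimes K}=\R^{J^K}$. For $0\le j\le K$ put
$$A_j=S^{\otimes j}\otimes R^{\otimes(K-j)}.$$
Let $V_j$ be the span of the coordinates indexed by $J_0^{\,j}\times J^{K-j}$. Then $V_0=\R^M$, the spaces $V_j$ decrease, and $A_j$ vanishes on $V_j^\perp$.

Define $p\in(1,\frac32)$ by $n^{1-1/p}=2$, and set
$$\nu_j(x)=2^{-j/K}\|A_jx\|_p.$$
Each $\nu_j^p$ is a negative definite function. The range of $A_j$ has at most $n$ coordinates, so
$$\tfrac14\|A_jx\|_1\le\nu_j(x)\le\|A_jx\|_1.$$
For $x\in E$, inequality (\ref{dom}) gives
$$\|Sx\|_p\le\|Sx\|_1\le\|Rx\|_1\le2^{1/K}\|Rx\|_p.$$
Apply this in the $j$th factor, and sum the $p$th powers over the output coordinates of the other factors. We obtain
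\begin{equation}\label{chain}
\nu_0\ge\nu_1\ge\dots\ge\nu_K.
\end{equation}

We record two crude estimates. First, $\nu_0$ is at most $1$ on each coordinate vector. Second, each coordinate functional on $E$ is a combination of the coordinates of $R$ with coefficients bounded by $2$. Those indexed by $J_0$ are also multiples of coordinates of $S$, with coefficients at most $q^2$. Taking tensor products gives $\|x\|_\infty\le n\|A_jx\|_1$ on $V_j$. Thus
\begin{equation}\label{crude}
\nu_0(x)\le n\|x\|_\infty\quad(x\in\R^M),\qquad\nu_j(x)\ge\frac{\|x\|_\infty}{4n}\quad(x\in V_j).
\end{equation}

Finally, let $\mathbf t_1,\mathbf s_1,\dots,\mathbf t_K,\mathbf s_K$ be independent copies of $\mathbf t$ and $\mathbf s$. Define random vectors
\begin{align*}
w_j&=\mathbf t_1\otimes\dots\otimes\mathbf t_j\otimes\mathbf s_{j+1}\otimes\dots\otimes\mathbf s_K&&(0\le j\le K),\\
z_j&=\mathbf t_1\otimes\dots\otimes\mathbf t_{j-1}\otimes y\otimes\mathbf s_{j+1}\otimes\dots\otimes\mathbf s_K&&(1\le j\le K).
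\end{align*}
Since $(1-3/\sqrt q)^K\ge0.7$, it follows from (\ref{values}) that all their values satisfy
\begin{equation}\label{tests}
\nu_0(w_0)\le1,\qquad\tfrac1{12}\le\nu_{j-1}(z_j)\le1.
\end{equation}

\bigskip

\begin{center}STEP 3\end{center}

We now define $\rho$ and $g$ and verify (i) and (ii). Put $\varepsilon_j=n^{3j+6}$ for $0\le j\le K$. Let
$$c_p=\int_0^\infty(1-e^{-u^p})\frac{du}{u^2}\ge\frac12\int_0^1u^{p-2}\,du=\frac1{2(p-1)}\ge1,$$
and for $t\ge0$ let
$$\beta_j(t)=\frac1{c_p}\int_{1/\varepsilon_j}^\infty\bigl(1-e^{-(rt)^p}\bigr)\frac{dr}{r^2}
=\frac t{c_p}\int_{t/\varepsilon_j}^\infty(1-e^{-u^p})\frac{du}{u^2}.$$
Put also $\beta_{-1}=0$. These functions have the following properties.

\begin{itemize}
\item Each $\beta_j-\beta_{j-1}$ is nondecreasing and vanishes at $0$.
\item Each $\beta_j$ is concave, because $\beta_j'(t)=\frac p{c_p}\int_{t/\varepsilon_j}^\infty u^{p-2}e^{-u^p}\,du$.
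\item We have $\beta_j(t)\le\min(t,\varepsilon_j)$.
\item We have $\beta_j(t)\ge t\,(1-2(t/\varepsilon_j)^{p-1})$. Since $n^{p-1}\ge2$, this gives
\begin{equation}\label{linear}
\beta_j(t)\ge t/2\qquad(0\le t\le n^{-2}\varepsilon_j).
\end{equation}
\end{itemize}

Let $\Lambda_j=B\Z^M\cap V_j$, and define
$$\bar\nu_j(x)=\min_{\lambda\in B\Z^M}\nu_j(x+\lambda)=\min_{\lambda\in\Lambda_j}\nu_j(x+\lambda).$$
These are even subadditive functions on $T$. By (\ref{chain}) they decrease with $j$. Set
$$\rho(x)=\sum_{j=0}^K(\beta_j-\beta_{j-1})\bigl(\bar\nu_j(x)\bigr).$$

The individual summands need not be subadditive, but their sum is. For $a,b\ge0$ put
$$\Delta_j(a,b)=\beta_j(a)+\beta_j(b)-\beta_j(a+b).$$
By concavity, $\Delta_j$ is nonnegative and nondecreasing in each variable. Given $x,x'\in T$, write $a_j=\bar\nu_j(x)$ and $b_j=\bar\nu_j(x')$. Both sequences are nonincreasing, and $\bar\nu_j(x+x')\le a_j+b_j$. Therefore
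\begin{align*}
\rho(x)+\rho(x')-\rho(x+x')
&\ge\sum_{j=0}^K\bigl(\Delta_j(a_j,b_j)-\Delta_{j-1}(a_j,b_j)\bigr)\\
&=\Delta_K(a_K,b_K)+\sum_{j=0}^{K-1}\bigl(\Delta_j(a_j,b_j)-\Delta_j(a_{j+1},b_{j+1})\bigr)\\
&\ge0.
\end{align*}

Let $T_j$ be the image of $V_j^\perp$ in $T$. The $T_j$ form an increasing sequence of subtori, with $T_0=\{0\}$, and $\bar\nu_i$ vanishes on $T_j$ when $i\ge j$. By monotonicity and telescoping,
\begin{equation}\label{rho}
\beta_j(\bar\nu_j(x))\le\rho(x)\le\nu_0(x),\qquad\sup_{T_j}\rho\le\varepsilon_{j-1}\quad(j\ge1).
\end{equation}
In view of (\ref{crude}), this completes the proof of (i).

To prove (ii) we periodize. By (\ref{crude}), every nonzero $\lambda\in\Lambda_j$ satisfies
\begin{equation}\label{sep}
\nu_j(\lambda)\ge\frac B{4n}\ge b_*:=n^2\varepsilon_K.
\end{equation}
For $r\ge1/\varepsilon_K$ put
$$\theta_{j,r}(x)=\sum_{\lambda\in\Lambda_j}e^{-(r\nu_j(x+\lambda))^p}.$$
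The function $e^{-(r\nu_j)^p}$ is continuous, positive definite and rapidly decreasing on $V_j$, so its Fourier transform is nonnegative. Thus $\theta_{j,r}$ is a continuous function on $T$ with nonnegative Fourier coefficients, and it is positive definite.

Remove from the sum one term at which $\nu_j(x+\lambda)$ is minimal. By (\ref{sep}), the remaining terms have $\nu_j(x+\lambda)\ge b_*/2$. Fix an integer $l\ge1$, and consider those remaining terms for which
$$(l-1)b_*<\nu_j(x+\lambda)\le lb_*.$$
Comparing volumes in $V_j$ shows that there are at most $(2l+1)^n\le3^{ln}$ of them. Each has $r\nu_j(x+\lambda)\ge ln^2/2\ge1$. It follows that
$$0\le\theta_{j,r}(x)-e^{-(r\bar\nu_j(x))^p}\le\sum_{l\ge1}3^{ln}e^{-ln^2/2}\le e^{-n}.$$

Now define
$$g(x)=\frac1{c_p}\sum_{j=0}^K\int_{1/\varepsilon_j}^{1/\varepsilon_{j-1}}\bigl(\theta_{j,r}(0)-\theta_{j,r}(x)\bigr)\frac{dr}{r^2},$$
where the upper limit for $j=0$ is $\infty$. This function is continuous, even, nonnegative and negative definite, and $g(0)=0$. Replacing $\theta_{j,r}$ by $e^{-(r\bar\nu_j)^p}$ in its definition gives $\rho$. Hence
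$$|g-\rho|\le e^{-n}\varepsilon_K=e^{-n}n^{3K+6}\le\tfrac13,$$
where the last inequality uses $n\ge10^4K^4$. This proves (ii).

\bigskip

\begin{center}STEP 4\end{center}

It remains to prove (iii). Let $h$ and $D$ be as there. We may assume that $D\le K$. Write $\|\cdot\|$ for the norm of $L_1(T;\ell_1^N)$, taken with respect to the Haar probability measure. We first average over translations, setting
$$\omega(x)=\|h(\cdot+x)-h\|.$$
Then
\begin{equation}\label{omega}
\rho(x)-3\le\omega(x)\le D\,(\rho(x)+4).
\end{equation}

Next we smooth $h$. Let $\mathcal W$ be the set of values of $w_0$; it has at most $n^2$ elements. Put
$$F(u)=\E\,h\Bigl(u+\zeta+\sum_{w\in\mathcal W}U_w\,w\Bigr).$$
Here the $U_w$ are uniform on $[0,1]$, the vector $\zeta$ has a smooth density supported in $\{\nu_0\le1\}$, and all these variables are independent. The function $F$ is smooth. For $w\in\mathcal W$, integration in $U_w$ shows that the directional derivative $\partial_wF$ is an average of translates of $h(\cdot+w)-h$. From (\ref{tests}), (\ref{rho}) and (\ref{omega}) we get
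\begin{equation}\label{smooth}
\|\partial_wF\|\le5D\quad(w\in\mathcal W),\qquad\|F-h\|\le D\,(n^2+5).
\end{equation}

We now average over the subtori, defining
$$F_j(u)=\int_{T_j}F(u+v)\,dv\qquad(0\le j\le K).$$
Thus $F_0=F$. Since $\rho$ is small on $T_j$, these averages stay close to $h$. Precisely, (\ref{rho}), (\ref{omega}) and (\ref{smooth}) give
\begin{equation}\label{close}
\|F_j-h\|\le\|F-h\|+\sup_{T_j}\omega\le2Dn^{3j+3}.
\end{equation}

We show that $F_{j-1}$ must have a large derivative in the direction $z_j$. Fix $1\le j\le K$ and a value of $z_j$, and let
$$\tau=n^{-2}\varepsilon_{j-1}=n^{3j+1}.$$
By (\ref{tests}) we have $\nu_{j-1}(\tau z_j)\le\tau\le b_*/2$. So (\ref{sep}) implies $\bar\nu_{j-1}(\tau z_j)=\nu_{j-1}(\tau z_j)$. Then (\ref{tests}), (\ref{linear}) and (\ref{rho}) give $\rho(\tau z_j)\ge\tau/24$. Using (\ref{omega}) and (\ref{close}), we find
$$\frac\tau{24}-3\le\omega(\tau z_j)\le\tau\,\|\partial_{z_j}F_{j-1}\|+4Dn^{3j}.$$
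Since $D\le K$ and $n\ge10^4K^4$, it follows that
\begin{equation}\label{large}
\|\partial_{z_j}F_{j-1}\|\ge\frac1{24}-\frac{3+4K}{n}\ge\frac1{48}.
\end{equation}

Finally we apply the rigidity inequality. Fix one of the $N$ coordinates of $\ell_1^N$, and let $f_j$ be the corresponding component of $F_j$. As $T_{j-1}\subset T_j$ and $f_j$ is invariant under $T_j$, we have
$$\int_{T_j}\nabla f_{j-1}(u+v)\,dv=\nabla f_j(u)\in V_j.$$
Fix $u\in T$ and the values of $\mathbf t_1,\dots,\mathbf t_{j-1},\mathbf s_{j+1},\dots,\mathbf s_K$. Let $v$ be uniformly distributed on $T_j$, and define a random vector $\xi\in E$ by
$$\langle\xi,x\rangle=\bigl\langle\nabla f_{j-1}(u+v),\ \mathbf t_1\otimes\dots\otimes\mathbf t_{j-1}\otimes x\otimes\mathbf s_{j+1}\otimes\dots\otimes\mathbf s_K\bigr\rangle.$$
Its mean is given by the same formula with $\nabla f_j(u)$ in place of $\nabla f_{j-1}(u+v)$. This mean is supported on $J_0$, because $\nabla f_j(u)\in V_j$. So (\ref{rigid}) applies to $\xi$.

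Integrate the resulting inequality over $u$ and over the variables that were fixed, and sum over the $N$ coordinates. This gives
$$\E\|\partial_{w_j}F_j\|+\tfrac1{24}\,\E\|\partial_{z_j}F_{j-1}\|\le\E\|\partial_{w_{j-1}}F_{j-1}\|\qquad(1\le j\le K).$$
Adding these $K$ inequalities and using (\ref{large}) and (\ref{smooth}), we obtain
$$\frac K{24\cdot48}\le\E\|\partial_{w_0}F\|\le5D.$$
Hence $D\ge K/5760$. This establishes (iii), and with it the claim and the theorem.

\begin{thebibliography}{9999}

\bibitem[AMM]{AMM} I.~Aharoni, B.~Maurey, and B.~S.~Mityagin,
Uniform embeddings of metric spaces and of Banach spaces into Hilbert spaces,
Israel J. Math. 52 (1985), 251--265.

\bibitem[ANV]{ANV} T.~Austin, A.~Naor, and A.~Valette,
The Euclidean distortion of the lamplighter group,
Discrete Comput. Geom. 44 (2010), 55--74.

\bibitem[BL]{BL} Y.~Benyamini and J.~Lindenstrauss,
Geometric Nonlinear Functional Analysis,
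Colloq. Publ. 48, Amer. Math. Soc. (2000).

\bibitem[CK]{CK} J.~Cheeger and B.~Kleiner,
Differentiating maps into $L^1$, and the geometry of BV functions,
Ann. of Math. 171 (2010), 1347--1385.

\bibitem[EH]{EH} J.~Elton and T.~P.~Hill,
Fusions of a probability distribution,
Ann. Probab. 20 (1992), 421--454.

\bibitem[G]{G} M.~X.~Goemans,
Semidefinite programming in combinatorial optimization,
Math. Programming 79 (1997), 143--161.

\bibitem[GNS]{GNS} O.~Giladi, A.~Naor, and G.~Schechtman,
Bourgain's discretization theorem,
Ann. Fac. Sci. Toulouse Math. 21 (2012), 817--837.

\bibitem[JR]{JR} W.~B.~Johnson and N.~L.~Randrianarivony,
$\ell_p$ ($p>2$) does not coarsely embed into a Hilbert space,
Proc. Amer. Math. Soc. 134 (2006), 1045--1050.

\bibitem[KV]{KV} S.~Khot and N.~K.~Vishnoi,
The unique games conjecture, integrality gap for cut problems and embeddability of negative-type metrics into $\ell_1$,
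J. ACM 62 (2015), Article 8.

\bibitem[L]{L} N.~Linial,
Finite metric spaces: combinatorics, geometry and algorithms,
Proc. ICM (Beijing, 2002), Vol. III, 573--586.

\bibitem[LLR]{LLR} N.~Linial, E.~London, and Y.~Rabinovich,
The geometry of graphs and some of its algorithmic applications,
Combinatorica 15 (1995), 215--245.

\bibitem[LN]{LN} J.~R.~Lee and A.~Naor,
$L_p$ metrics on the Heisenberg group and the Goemans--Linial conjecture,
Proc. 47th IEEE FOCS (2006), 99--108.

\bibitem[MS]{MS} F.~J.~MacWilliams and N.~J.~A.~Sloane,
The Theory of Error-Correcting Codes,
North-Holland (1977).

\bibitem[NY]{NY} A.~Naor and R.~Young,
Vertical perimeter versus horizontal perimeter,
Ann. of Math. 188 (2018), 171--279.

\bibitem[S]{S} I.~J.~Schoenberg,
Metric spaces and positive definite functions,
Trans. Amer. Math. Soc. 44 (1938), 522--536.

\end{thebibliography}
\end{document}
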